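\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\SH}{{\mathsf H}}
\newcommand{\SP}{{\mathsf P}}
\newcommand{\SQ}{{\mathsf Q}}
\newcommand{\SR}{{\mathsf R}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\rf}[1]{(\ref{#1})}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\begin{center}
{\Large\bf The exact range of quasi--Hermiticity\\[1mm]
for spin chains with inhomogeneous coupling}\\[3mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
The open $U_q(sl_2)$--invariant chain of spin $S$ and length $N\ge3$, with $q=e^{i\gamma}$, is shown to be quasi--Hermitian for all real nearest--neighbour couplings if and only if the distance from $\gamma$ to $\pi\mathbb Z$ is less than $\pi/(2NS)$. One explicit metric operator serves all couplings in this range. Wider ranges of spectral reality are obtained when the interaction involves only channels of low spin. As a result, the three conjectures of Bytsko on these chains are settled. The first two are true, sharp, and valid in greater generality. The third, which asserts that positive couplings give a real spectrum, is false. For the Temperley--Lieb interaction we find exactly the lengths and the values of $\gamma$ for which it fails.
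\end{abstract}

\section*{Introduction}

An operator $\SH$ in a finite dimensional Hilbert space is called {\em quasi--Hermitian} \cite{Di} if
\begin{equation}\label{Heta}
 \eta\,\SH=\SH^*\eta
\end{equation}
for some positive definite $\eta$, called a {\em metric operator}. Equivalently, $\SH$ is diagonalizable and has a real spectrum. Operators that share a metric operator can serve as observables of one quantum system \cite{SGH}. A sum of quasi--Hermitian operators need not be quasi--Hermitian, and open spin chains with $U_q(sl_2)$ symmetry \cite{PS}, $q=e^{i\gamma}$, are a natural setting in which to ask when it is.

For spin $\frac12$, Korff and Weston \cite{KW} constructed a metric operator for $|\gamma|<\pi/N$, where $N$ is the length of the chain. Morin--Duchesne, Rasmussen, Ruelle and Saint--Aubin \cite{MRRS} proved that the {\em homogeneous} Temperley--Lieb Hamiltonian has a real spectrum for every real loop weight. For arbitrary spin $S$ and arbitrary real couplings, Bytsko \cite[Prop.~3]{By} proved quasi--Hermiticity in the range
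\begin{equation}\label{old}
 |\gamma|<\frac{\pi}{(NS-s_0)(NS+s_0+1)}\,,
\end{equation}
where $s_0\in\{0,\frac12\}$ is the fractional part of $NS$. From computations for short chains he also drew three conjectures on the reality of spectra.

A related line of work concerns the Hermitian form defined on tensor products by Drinfeld's unitarized R--matrix \cite{Dr,Ki}. Wenzl \cite{W2} proved its positivity on truncated tensor products at suitable roots of unity, and Kishore and Lonergan \cite{KL} computed its signatures for $U_q(sl_2)$. Our metric operator defines this form, and our proof of its positivity adapts Wenzl's deformation argument. The new points are that nothing outside the resulting range is possible, and that the spectrum can be controlled where the form is indefinite.

Section~1 defines the chains and exhibits two sources of non--real eigenvalues. Section~2.1 replaces \rf{old} with a necessary and sufficient condition. Section~2.2 treats interactions with channels of bounded spin and proves the first conjecture of \cite{By}, together with an extension to all~$N$. Section~2.3 proves the second conjecture for arbitrary couplings and disproves the third. The longer proofs are collected in the Appendix.

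\section{Spin chains with $U_q(sl_2)$ symmetry}
\subsection{Preliminaries}

We use the conventions of \cite{By}. Put $[t]=\sin\gamma t/\sin\gamma$ and $K=q^H$. The relations and the comultiplication of $U_q(sl_2)$ are
\begin{gather*}
 EF-FE=[2H],\qquad KE=qEK,\qquad KF=q^{-1}FK,\\
 \Delta(K)=K\ot K,\qquad \Delta(X)=X\ot K^{-1}+K\ot X\quad (X=E,F).
\end{gather*}
The module $V^S$ has an orthonormal basis $\om_{-S},\dots,\om_S$, in which
\[
 H\om_k=k\,\om_k,\quad E\om_k=c_k\om_{k+1},\quad F\om_{k+1}=c_k\om_k,\qquad c_k=\sqrt{[S-k][S+k+1]}\,.
\]
We take the principal branch of the root, so that $c_k=c_{-k-1}$. The Casimir element $C=FE+[H][H+1]$ equals $[S][S+1]$ on $V^S$. The same letters $E,F,K,C$ will denote the action on tensor products. There we have $E^T=F$ and $K^T=K$, so $C$ is symmetric for the {\em bilinear} form $(x,y)=x^Ty$. The projector onto $V^s\subset V^S\ot V^S$, $s=0,1,\dots,2S$, is the symmetric matrix
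\begin{equation}\label{P}
 \SP^{S,s}=\prod_{0\le l\le 2S,\ l\ne s}\frac{C-[l][l+1]}{[s-l][s+l+1]}\,.
\end{equation}
We refer to $s$ as the {\em channel}. The Hamiltonians under study act in $\HH=(V^S)^{\ot N}$:
\begin{equation}\label{H}
 \SH^S_N=\sum_{n=1}^{N-1}\sum_{s=0}^{2S}b_{n,s}\,\SP^{S,s}_{n,n+1}\,,\qquad
 \SH^{S,s}_a=\sum_{n=1}^{N-1}a_n\,\SP^{S,s}_{n,n+1}\,,\qquad b_{n,s},\,a_n\in\mathbb R .
\end{equation}
The second one is called {\em alternating} if $a_n=(-1)^n$. A metric operator common to all $\SH^S_N$ is called {\em universal}.

Throughout, $\gamma$ is real and {\em admissible}. This means that $[m]\ne0$ for $1\le m\le\min(4S,\,2S+s+1)$, where $s$ is the highest channel under consideration, so that \rf{P} is defined. We call $\gamma$ {\em generic} if $\gamma/\pi$ is irrational. Matrix identities and the reality of a spectrum pass from generic to admissible $\gamma$ by continuity.

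The substitutions $\gamma\to-\gamma$ and $\gamma\to\gamma+\pi$ change all the local projectors by a common similarity, combined in the first case with complex conjugation (Appendix~\ref{APer}). So our questions depend only on
\[
 \|\gamma\|=\mathrm{dist}(\gamma,\pi\mathbb Z),
\]
and in proofs we may assume $0\le\gamma<\pi/2$. The value $\pi/2$ is never admissible.

\subsection{Two sources of non--real eigenvalues}

Let $A$ be the matrix of size $N-1$ with entries $A_{ij}=1$ for $|i-j|=1$ and $A_{ij}=0$ otherwise. Its eigenvalues $2\cos(\pi j/N)$, $1\le j\le N-1$, are simple. Put $D=\mathrm{diag}(a_1,\dots,a_{N-1})$.

\begin{lem}\label{Lalt}
Let $N\ge3$ and $s<2S$. Put $k=2S-s$ and
\begin{equation}\label{f}
 f_s=(-1)^k\prod_{i=1}^{k}\frac{[s+i]}{[2s+1+i]}\,.
\end{equation}
a) The subspace of weight $NS-k$ contains an invariant subspace on which $\SH^{S,s}_a$ has the matrix $D(1+f_sA)$.\\
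b) On this subspace, the alternating Hamiltonian has a non--real eigenvalue if $2|f_s|\cos\frac\pi N>1$, and it is not diagonalizable if $2|f_s|\cos\frac\pi N=1$.
\end{lem}

\begin{lem}\label{Ldim}
If $[2s+1]<0$, then $\SP^{S,s}_{12}+\SP^{S,0}_{23}$ has a non--real eigenvalue.
\end{lem}

Both lemmas are proved in Appendix~\ref{AL}.

\section{Ranges of the deformation parameter}
\subsection{The exact range and a universal metric operator}

\begin{propn}\label{Pmain}
Let $N\ge3$. The following conditions are equivalent:
\begin{itemize}
\item[i)] $\|\gamma\|<\pi/(2NS)$;
\item[ii)] a universal metric operator exists;
\item[iii)] $\SH^S_N$ is quasi--Hermitian for all real $b_{n,s}$.
\end{itemize}
Furthermore, $\SH^S_N$ has a real spectrum for all real $b_{n,s}$ if and only if $\|\gamma\|\le\pi/(2NS)$.
\end{propn}

We first construct the metric operator. Let $\SR^+$ and $\SR^-$ be the images in $V^S\ot V^S$ of
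\[
 R=q^{H\ot H}\sum_{n\ge0}\frac{q^{n(n-1)/2}(q-q^{-1})^n}{[1][2]\cdots[n]}\,(F\ot E)^n\,q^{H\ot H}
\]
and of $R_{21}^{-1}$, respectively. Put $\eta^\pm=T^\pm_N\cdots T^\pm_2$, where $T^\pm_n=\SR^\pm_{n-1,n}\cdots\SR^\pm_{1,n}$. Let $\CP_J$ be the projector onto the isotypic component of spin $J$ in $\HH$, and put $\vartheta_J=q^{J(J+1)-NS(S+1)}$. The operators $\eta^\pm$ are invertible, depend continuously on $\gamma$, and equal $1$ at $\gamma=0$. By \cite[Prop.~2 and App.~A.7]{By}, for generic $\gamma$ we have
\begin{equation}\label{known}
 \eta^\pm\,\SP^{S,s}_{n,n+1}=(\SP^{S,s}_{n,n+1})^*\eta^\pm,\qquad (\eta^+)^*=\eta^-,\qquad
 \Theta\equiv(\eta^-)^{-1}\eta^+=\sum_J\vartheta_J^2\,\CP_J\,.
\end{equation}
We claim that, for $|\gamma|<\pi/(2NS)$, a universal metric operator is given by
\begin{equation}\label{eta}
 \eta=\eta^+\sum_J\vartheta_J^{-1}\,\CP_J\,,\qquad
 \CP_J=\prod_{L\ne J}\frac{C-[L][L+1]}{[J-L][J+L+1]}\,,
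\end{equation}
where $J$ and $L$ run over $s_0,s_0+1,\dots,NS$.

\begin{proof}[Proof of Proposition~\ref{Pmain}]
For generic $\gamma$ the numbers $\vartheta_J^2$ are distinct and unimodular. By \rf{known}, $\Theta^*=\eta^+\Theta^{-1}(\eta^+)^{-1}$. Comparing spectral projectors gives $\CP_J^*\eta^+=\eta^+\CP_J$, and taking adjoints gives the same relation for $\eta^-$. Hence
\[
 \eta^*=\eta^-\sum_J\vartheta_J\CP_J=\eta^+\Theta^{-1}\sum_J\vartheta_J\CP_J=\eta\,.
\]
The $\CP_J$ commute with the local projectors, so $\eta$ satisfies \rf{Heta} for every $\SH^S_N$.

For $J\ne L$ we have $J+L+1\le2NS$. Thus no denominator in \rf{eta} vanishes for $|\gamma|<\pi/(2NS)$. On this whole interval $\eta$ is continuous, Hermitian and invertible, and it satisfies \rf{Heta}. Since $\eta=1$ at $\gamma=0$, it is positive definite there. So i) implies ii), which obviously implies iii). At $\gamma=\pi/(2NS)$ the spectrum remains real by continuity.

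Now let $\pi/(2NS)\le\gamma\le\pi/(4S+1)$, so that $\pi/N\le2S\gamma<\pi/2$. Take $s=2S-1$ in Lemma~\ref{Lalt}. Then
\[
 2|f_s|\cos\frac\pi N=\frac{\cos(\pi/N)}{\cos2S\gamma}\ge1 .
\]
Hence the alternating chain is not diagonalizable at $\gamma=\pi/(2NS)$, and it has a non--real eigenvalue on the rest of this interval.

Finally, let $\pi/(4S+1)<\gamma<\pi/2$. Let $s$ be the least integer with $(2s+1)\gamma>\pi$. Then $s\le2S$ and $(2s+1)\gamma\le\pi+2\gamma<2\pi$. So $[2s+1]<0$, and Lemma~\ref{Ldim} provides a Hamiltonian with a non--real eigenvalue.
\end{proof}

\begin{rem}
The range \rf{old} is of order $(NS)^{-2}$. Among chains with $N\ge3$, it is optimal only for $N=3$, $S=\frac12$. For $N=2$ the Hamiltonian is a real combination of complementary projectors, so it is quasi--Hermitian for every admissible $\gamma$.
\end{rem}

\subsection{Channels of bounded spin}

Outside the range of Proposition~\ref{Pmain} there is no universal metric operator. Nevertheless, the spectrum stays real for a while if the high channels are absent.

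\begin{propn}\label{Plow}
Let $N\ge3$ and $0\le s\le2S$. Suppose that $b_{n,t}=0$ for all $t>s$, and put $J_s=(N-2)S+s$.\\
a) The spectrum of $\SH^S_N$ is real if $\|\gamma\|\le\pi/(2J_s+2)$.\\
b) If $N\ge4$ and all $b_{n,t}\ge0$, it is real if $\|\gamma\|\le\pi/(2J_s)$.\\
c) If $N=3$ and $a_1,a_2>0$, the spectrum of $\SH^{S,s}_a$ is real for every admissible $\gamma$.
\end{propn}

The proof is given in Appendix~\ref{ALow}. It uses an invariant Hermitian form which is in general indefinite. The main step is to show that this form is semidefinite on the sum of the images of the local projectors.

Conjecture~1 of \cite{By} states that, for $N=3$ and $a_1a_2<0$, the spectrum of $\SH^{S,s}_a$ is real if
\begin{equation}\label{conj1}
 |\gamma|<\gamma_{S,s}=\frac{\pi}{2(s+S+1-\delta_{s,2S})}\,.
\end{equation}
All these $\gamma$ are admissible. For $s<2S$ the conjecture follows from Proposition~\ref{Plow}a, and for $s=2S$ from Proposition~\ref{Pmain}. So {\em Conjecture~1 holds for all $S$ and $s$}.

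The value $\gamma_{S,s}$ cannot be increased. Indeed, let $s<2S$ and $\gamma_{S,s}<\gamma<\pi/(2S+s+1)$. Reverse the order of the denominators in \rf{f}. The factors with $s+2\le i\le k$ then cancel among themselves under $i\leftrightarrow2S+2-i$, which leaves
\[
 |f_s|=\prod_{i=1}^{\min(k,s+1)}\frac{[s+i]}{[2S+s+2-i]}\,.
\]
Each factor has the form $[x]/[y]$ with $\pi-y\gamma<x\gamma<y\gamma<\pi$, so it exceeds~$1$. By Lemma~\ref{Lalt}, the alternating chain has a non--real eigenvalue. The case $s=2S$ reduces to $s=2S-1$, because $\gamma_{S,2S}=\gamma_{S,2S-1}$ and $\SP^{S,2S}_{n,n+1}=1-\SP^{S,2S-1}_{n,n+1}$ on the subspace of weight $NS-1$.

\subsection{The case $s=0$}

Put $\delta=|[2S+1]|$. The operators $e_n=\delta\,\SP^{S,0}_{n,n+1}$ satisfy the relations of the Temperley--Lieb algebra $TL_N(\delta)$:
\[
 e_n^2=\delta e_n,\qquad e_ne_{n\pm1}e_n=e_n,\qquad e_ne_m=e_me_n\quad(|n-m|>1).
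\]
This representation is faithful (Appendix~\ref{ATL}). Therefore the minimal polynomial of $\SH^{S,0}_a$ depends on $S$ and $\gamma$ only through $\delta$. It coincides with that of the spin $\frac12$ chain with $q+q^{-1}=\delta$. For $\delta\ge2$ this $q$ is real and the latter chain is Hermitian. For $\delta<2$ we can apply Proposition~\ref{Pmain} to it. Combining this with Lemma~\ref{Lalt}, where $|f_0|=1/\delta$, we obtain the following.

\begin{propn}\label{PTL}
Let $N\ge3$. The Hamiltonian $\SH^{S,0}_a$ is quasi--Hermitian for all real $a_n$ if and only if $\delta>2\cos\frac\pi N$. Its spectrum is real for all real $a_n$ if and only if $\delta\ge2\cos\frac\pi N$. Each of these properties holds for all real $a_n$ as soon as it holds for the alternating chain.
\end{propn}

Conjecture~2 of \cite{By} states that the alternating chain has a real spectrum when $|\gamma|$ is below the first positive root of $[2S+1]=2\cos\frac\pi N$. Thus {\em Conjecture~2 holds, is sharp, and extends to arbitrary couplings}, as was suggested in the Conclusion of \cite{By}. The sufficiency in Proposition~\ref{PTL} also follows from the classical positivity results for the Temperley--Lieb algebra that go back to Jones \cite{Jo}.

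Conjecture~3 of \cite{By} states that $\SH^{S,s}_a$ has a real spectrum whenever $|\gamma|<\pi/(2S)$ and all $a_n>0$. It is true for $N=3$ by Proposition~\ref{Plow}c, and for $s=0$ with equal couplings by \cite{MRRS}. For $s=0$ and general positive couplings, the complete answer is as follows (see Appendix~\ref{APos} for the proof).

\begin{propn}\label{Ppos}
The spectrum of $\SH^{S,0}_a$ is real for all positive $a_n$ if and only if
\[
 N\le5\qquad\text{or}\qquad \delta\ge2\cos\frac{\pi}{N-2}\,.
\]
\end{propn}

As $\gamma$ grows from $0$ to $\pi/(2S+1)$, the number $\delta$ goes from $2S+1$ to $0$. Hence {\em Conjecture~3 is false for every $S$ and every $N\ge6$}. For example, it fails for $S=\frac12$, $N=6$ and each $\gamma\in(\pi/4,\pi/2)$. Proposition~\ref{Ppos} also shows that Proposition~\ref{Plow}b is sharp for $S=\frac12$, $s=0$, $N\ge6$.

\section*{Conclusion}

For $N\ge3$, quasi--Hermiticity of all the Hamiltonians $\SH^S_N$ and the existence of a universal metric operator are the same condition, namely $\|\gamma\|<\pi/(2NS)$. The first obstruction is a Jordan block of an alternating chain in the one--magnon sector. In the Temperley--Lieb case with $N\ge6$, requiring the couplings to be positive only moves the threshold for $\delta$ from $2\cos\frac\pi N$ to $2\cos\frac\pi{N-2}$. So the reality of the spectrum for all loop weights, proved in \cite{MRRS} for equal couplings, does not survive arbitrary positive inhomogeneities.

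Two finer questions remain open. We have not found the exact range for a single channel $0<s<2S-1$ when $N\ge4$, nor the exact range for positive couplings when $S\ge1$, $s>0$ and $N\ge4$. In both cases Proposition~\ref{Plow} gives a sufficient condition.

\appendix
\section{Appendix}
\subsection{Dependence on $\|\gamma\|$}\label{APer}

In the basis $u_a=F^a\om_S$, $0\le a\le2S$, we have
\[
 Fu_a=u_{a+1},\qquad Eu_a=[a][2S+1-a]\,u_{a-1},\qquad Ku_a=q^{S-a}u_a .
\]
Replacing $\gamma$ by $-\gamma$ conjugates these matrices. Put $Yu_a=(-1)^au_a$. Replacing $\gamma$ by $\gamma+\pi$ turns $\Delta(X)$, $X=E,F$, into a non--zero multiple of
\[
 X\ot K^{-1}Y+(-1)^{2S}KY\ot X .
\]
This is the conjugate of $\Delta(X)$ by the map $u_a\ot u_b\mapsto(-1)^{ab+2Sb}u_a\ot u_b$. Hence the same map transforms each $\SP^{S,s}$. On $\HH$, use the diagonal operator which multiplies $u_{r_1}\ot\dots\ot u_{r_N}$ by $(-1)^p$, where $p=\sum_{i<j}r_ir_j+2S\sum_jjr_j$. For each $n$, the difference $p-r_nr_{n+1}-2Sr_{n+1}$ depends on $r_n,r_{n+1}$ only through their sum, which the projectors preserve. So this operator transforms all $\SP^{S,s}_{n,n+1}$ simultaneously.

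\subsection{Proofs of Lemmas \ref{Lalt} and \ref{Ldim}}\label{AL}

{\em Lemma~\ref{Lalt}.} The subspace of weight $s$ in $V^S\ot V^S$ has the basis $v_a=\om_{S-a}\ot\om_{S-k+a}$, $0\le a\le k$. In this basis $C$ is tridiagonal. Its subdiagonal comes from the term $FK\ot K^{-1}E$:
\[
 C_{a,a-1}=q^{k+1-2a}c_{S-a}\,c_{S-k-1+a}\,,\qquad
 \prod_{a=1}^kC_{a,a-1}=\prod_{i=1}^k[i][s+i]\,.
\]
Only the spins $l\ge s$ occur in this subspace. So the restriction of $\SP^{S,s}$ is the product of the $k$ factors with $l>s$ in \rf{P}. This is a polynomial of degree $k$ in $C$. Its $(k,0)$ entry is the product of the subdiagonal entries of $C$ divided by $\prod_{l>s}[s-l][s+l+1]$, which equals $f_s$. The restriction is also a symmetric idempotent of rank one. Hence it equals $ww^T$, where $w=\sum_aw_av_a$, $(w,w)=1$ and $w_0w_k=f_s\ne0$.

Let $w^{(n)}\in\HH$ carry $w$ on the sites $n,n+1$ and $\om_S$ on all the others. These vectors are independent. Indeed, the basis tensor with $\om_{S-k}$ on the site $n+1$ and $\om_S$ elsewhere occurs in $w^{(n)}$, but not in $w^{(m)}$ for $m<n$. Since $\SP^{S,s}$ annihilates all vectors of weight greater than $s$, we have
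\[
 \SP^{S,s}_{n,n+1}w^{(n)}=w^{(n)},\qquad
 \SP^{S,s}_{n,n+1}w^{(n\pm1)}=w_0w_k\,w^{(n)},\qquad
 \SP^{S,s}_{n,n+1}w^{(m)}=0\quad(|m-n|>1).
\]
This proves a). For the alternating chain $D^2=1$ and $DAD=-A$. So $M=D(1+f_sA)$ satisfies $M^2=1-f_s^2A^2$. If $2|f_s|\cos\frac\pi N>1$, then $M^2$ has a negative eigenvalue. In the case of equality, $\dim\ker M=1$ and $\dim\ker M^2=2$. This proves b).

\medskip\noindent
{\em Lemma~\ref{Ldim}.} The vector
\begin{equation}\label{sing}
 \sigma=\sum_{k=-S}^S(-1)^{S-k}q^{-k}\,\om_k\ot\om_{-k}
\end{equation}
spans $V^0$, and $\SP^{S,0}=\sigma\sigma^T/[2S+1]$. Put $\SP=\SP^{S,s}_{12}$ and $\SQ=\SP^{S,0}_{23}$. Then
\[
 \SQ\SP\SQ=[2S+1]^{-1}\,y_1\SQ\,,\qquad y=\mathrm{tr}_2(K_2^{-2}\SP).
\]
The operator $\SQ\SP\SQ$ commutes with $U_q(sl_2)$, and $V^S\ot\sigma$ is irreducible. So $y$ is a scalar. We have $y\,[2S+1]=\mathrm{tr}\,(K^{-2}\ot K^{-2})\SP^{S,s}=[2s+1]$. Therefore $\SQ\SP\SQ=d\,\SQ$ with $d=[2s+1]/[2S+1]^2<0$.

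Take $x=\SQ x\ne0$ and put $z=\sqrt d\,x+\SP x$. Then $\SQ z=(\sqrt d+d)x\ne0$, and $(\SP+\SQ)z=(1+\sqrt d)z$.\qed

\subsection{Proof of Proposition \ref{Plow}}\label{ALow}

By continuity we may assume that $\gamma>0$ is generic and that the inequalities for $\gamma$ are strict. Put $\nu=2S$ and $L=N\nu$. Realize $V^S$ as the top component of $(V^{1/2})^{\ot\nu}$, so that $\HH\subset(V^{1/2})^{\ot L}$. Let $M_J$ be the space of highest weight vectors of spin $J$ in $(V^{1/2})^{\ot L}$, and put $M'_J=M_J\cap\HH$. It suffices to consider the Hamiltonian $\SH$ on each $M'_J$.

\medskip\noindent{\em The path basis.}
We use the standard seminormal, or path, basis of $M_J$ (see \cite{W1} and \cite[Sec.~4]{KW}). Its vectors $\ket h$ are labelled by sequences of positive integers, called heights, with $h_0=1$, $h_L=2J+1$ and $|h_i-h_{i-1}|=1$. In the state $\ket h$, the first $i$ factors have total spin $(h_i-1)/2$. The operator $e_i=[2]\SP^{1/2,0}_{i,i+1}$ annihilates $\ket h$ unless $h_{i-1}=h_{i+1}$. In that case
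\[
 e_i\ket h=\sum_{r=h_{i-1}\pm1}\frac{[r]}{[h_{i-1}]}\,\ket{h_0,\dots,h_{i-1},r,h_{i+1},\dots,h_L}\,.
\]
Define a non--degenerate Hermitian form $\{\cdot,\cdot\}$ on $M_J$ by declaring the paths orthogonal and setting
\[
 \{h,h\}=\prod_{0<i<L}[h_i]^{-1}.
\]
Then the $e_i$ are self--adjoint. The braid generators $g_i=q-e_i$ are isometries, because $g_i^{-1}=q^{-1}-e_i$. The subspace $M'_J$ is the image of a product of commuting Jones--Wenzl idempotents. These are real polynomials in the $e_i$, invariant under the reversal of words, and hence self--adjoint. So the form is non--degenerate on $M'_J$.

Let $B_n$ be the braid that moves the $n$--th block of $\nu$ strands across the next block. It is a product of the $\nu^2$ generators $g_{n\nu-a+b}$, $0\le a,b<\nu$. Thus $g_i$ occurs in it exactly $\nu-|i-n\nu|$ times, for $|i-n\nu|<\nu$. The $B_n$ are isometries and satisfy the braid relations. By quasi--triangularity, $B_n$ preserves $\HH$ and acts there as a multiple of the permuted R--matrix, whose spectral resolution is well known \cite{KR}:
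\[
 B_n=\sum_t(-1)^{2S-t}q^{t(t+1)-2S}\,\SP^{S,t}_{n,n+1}\,.
\]
These eigenvalues are distinct and unimodular. Hence the local projectors are self--adjoint on $M'_J$, and the braid relations give
\begin{equation}\label{shift}
 \SP^{S,t}_{n+1,n+2}=(B_nB_{n+1})\,\SP^{S,t}_{n,n+1}\,(B_nB_{n+1})^{-1}.
\end{equation}
Let $U_n\subset M'_J$ be the image of $\sum_{t\le s}\SP^{S,t}_{n,n+1}$. By \rf{shift}, $U_{n+1}=B_nB_{n+1}U_n$. Put $\kappa=2J_s+1=(N-2)\nu+2s+1$.

\medskip\noindent{\em Part a).}
Here $[r]>0$ for $1\le r\le\kappa+1$. Put $c=(N-1)\nu$, and let $Z\subset M_J$ be the span of the paths with $h_c\le\kappa-\nu$. All heights of such a path are at most $\kappa$. Indeed, $h_i\le\kappa-\nu+|i-c|$ for $|i-c|\le\nu$, and $h_i\le i+1\le\kappa$ for $i\le c-\nu$. So the form is positive definite on $Z$; let $\|\cdot\|$ be the corresponding norm. We claim that
\begin{equation}\label{cone}
 |\{y,B_{N-1}x\}|\le\|y\|\,\|x\|\qquad\text{for all } x,y\in Z .
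\end{equation}

Expand a matrix element of $B_{N-1}$ between two paths from $Z$ as a sum over the intermediate paths. The generator $g_i$ changes only $h_i$, and it changes it by $0$ or $\pm2$. For $|i-c|<\nu$, the height $h_i$ is updated $\nu-|i-c|$ times. It starts and ends at a value not exceeding $\kappa-\nu+|i-c|$. Since it has to go up and come back, it can exceed this bound by at most $\nu-|i-c|$. The other heights do not change. Thus all heights of all contributing intermediate paths are at most $\kappa$.

Let $\Lambda$ be the coordinate projector onto the paths with all heights at most $\kappa$. We have shown that every $g_i$ in $\{y,B_{N-1}x\}$ may be replaced by $\Lambda g_i\Lambda$. The operator $g_i$ maps the image of $\Lambda$ isometrically into the span of the paths with all heights at most $\kappa+1$. On that span the form is positive definite and $\Lambda$ is an orthogonal projector. So each $\Lambda g_i\Lambda$ is a contraction, and \rf{cone} follows.

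For $n\le N-2$, the first $N-1$ sites of a vector from $U_n$ have total spin at most $(N-3)S+s$. This means that $U_n\subset Z$. Also, $B_{N-2}$ does not change $h_c$, so it preserves $Z$. Every vector of $U=U_1+\dots+U_{N-1}$ can be written as $u=y+B_{N-2}B_{N-1}x$ with $x,y\in Z$. By \rf{cone},
\[
 \{u,u\}=\|y\|^2+\|x\|^2+2\,\mathrm{Re}\,\{B_{N-2}^{-1}y,B_{N-1}x\}\ge(\|y\|-\|x\|)^2\ge0 .
\]
Thus the form is semidefinite on $U$, and $U$ contains the image of $\SH$.

Suppose that $\SH u=\la u$ with $u\in M'_J$ and $\la\notin\mathbb R$. Then $u\in U$, and $\{u,u\}=0$ because $\SH$ is self--adjoint. By the Cauchy--Schwarz inequality, $u$ is orthogonal to $U$. Hence $\la\{v,u\}=\{\SH v,u\}=0$ for all $v\in M'_J$, and so $u=0$.

\medskip\noindent{\em Part b).}
Here $[r]>0$ for $1\le r\le\kappa-1$. The paths that occur in $U_1$ have $h_{2\nu}\le2s+1$. Therefore $h_i\le\kappa-1$ for $2\nu\le i<L$. For $i\le2\nu$ we have $h_i\le\nu+s+1$, which is at most $\kappa-1$ because $N\ge4$. So the form is positive definite on $U_1$, and hence on each $U_n$. We conclude by a standard argument for indefinite forms (cf.~\cite{La}). If $\SH u=\la u$ with $\la\notin\mathbb R$, then $\{u,u\}=0$ and
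\[
 0=\{u,\SH u\}=\sum_{n,t}b_{n,t}\,\{\SP^{S,t}_{n,n+1}u,\SP^{S,t}_{n,n+1}u\}\,.
\]
All terms are non--negative, so every $b_{n,t}\SP^{S,t}_{n,n+1}u$ vanishes. Thus $\SH u=0$ and $u=0$.

\medskip\noindent{\em Part c).}
Since $V^s\ot V^S$ is multiplicity free, $\SP^{S,s}_{12}$ has rank at most one on $M'_J$. Its image is non--degenerate, and by \rf{shift} it is isometric to the image of $\SP^{S,s}_{23}$. After a change of the overall sign, if necessary, the form is positive definite on both images. The last argument of part b) then applies.\qed

\subsection{The Temperley--Lieb representation}\label{ATL}

We use the diagram description of $TL_N$ (see \cite{RS}). Represent a cup by the vector $\sigma$ from \rf{sing} and a cap by $(-1)^{2S}\sigma^T$. For $v\in V^S$ we have
\begin{equation}\label{zig}
 (\sigma^T\ot1)(v\ot\sigma)=(1\ot\sigma^T)(\sigma\ot v)=(-1)^{2S}v .
\end{equation}
So we obtain a representation of $TL_N(\beta)$ with $\beta=(-1)^{2S}[2S+1]$, in which the generators act as $\beta\,\SP^{S,0}_{n,n+1}$.

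Bending the strands with cups turns the diagrams into vectors in $(V^S)^{\ot2N}$, one for each non--crossing pairing of $2N$ points. The lexicographically smallest basis tensor in such a vector has $\om_{-S}$ at the left end and $\om_S$ at the right end of each arc. These tensors are different for different pairings. Hence the vectors are independent and the representation is faithful. The map $e_n\mapsto-e_n$ identifies $TL_N(\beta)$ with $TL_N(-\beta)$, so $\beta$ may be replaced by $\delta$. The same proof applies for real positive $q$.

\subsection{Proof of Proposition \ref{Ppos}}\label{APos}

By Section~2.3, we may assume that $S=\frac12$ and $\delta=2\cos\gamma$ with $0<\gamma<\pi/2$. Proposition~\ref{Plow}b gives a real spectrum for $N\ge4$ and $\delta\ge2\cos\frac\pi{N-2}$. A chain shorter than five sites is a limit of chains with five sites. So two cases remain.

\medskip\noindent{\bf The case $N=5$, $\delta<1$.}
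Every irreducible $TL_5(\delta)$--module is a quotient of a standard module spanned by the link states with $0$, $1$ or $2$ arcs \cite{RS}. On the first module the Hamiltonian vanishes. On the second it is a product of a positive diagonal matrix and a real symmetric matrix, so its spectrum is real. The third has the basis
\[
 \alpha_1=(12)(34),\ \ \alpha_2=(23)(45),\ \ \beta_1=(12)(45),\ \ \beta_2=(14)(23),\ \ \beta_3=(25)(34),
\]
where the arcs are listed. The generators act as follows:
\[
\begin{array}{c|ccccc}
 &\alpha_1&\alpha_2&\beta_1&\beta_2&\beta_3\\ \hline
 e_1&\delta\alpha_1&\beta_1&\delta\beta_1&\alpha_1&\alpha_1\\
 e_2&\beta_2&\delta\alpha_2&\alpha_2&\delta\beta_2&\alpha_2\\
 e_3&\delta\alpha_1&\beta_3&\alpha_1&\alpha_1&\delta\beta_3\\
 e_4&\beta_1&\delta\alpha_2&\delta\beta_1&\alpha_2&\alpha_2
\end{array}
\]
They are symmetric for the form with the Gram matrix
\[
 \{\alpha_i,\alpha_i\}=\{\beta_i,\beta_i\}=\delta^2,\qquad \{\alpha_i,\beta_j\}=\delta,\qquad
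 \{\alpha_1,\alpha_2\}=\{\beta_i,\beta_j\}=1\quad(i\ne j\text{ in the last one}).
\]
This matrix has the eigenvalue $\delta^2-1$ three times. Its other two eigenvalues have the sum $2\delta^2+3$ and the product $(1-\delta^2)(2-\delta^2)$. So for $0\le\delta<1$ it has two positive and three negative eigenvalues.

Let $T$ be the matrix of $\sum a_ne_n$ with all $a_n>0$, and put $\Sigma=\mathrm{diag}(1,1,-1,-1,-1)$. Both $T$ and $-\Sigma T\Sigma$ are irreducible and have non--negative off--diagonal entries. By the Perron--Frobenius theorem, $T$ has two simple real eigenvalues with eigenvectors $x_\pm$ such that $x_+$ and $\Sigma x_-$ have positive entries. Being eigenvectors for simple eigenvalues of a symmetric operator, $x_\pm$ are mutually orthogonal and not null. They can be chosen continuous in $\delta\in[0,1)$, and at $\delta=0$ we plainly have $\{x_\pm,x_\pm\}>0$. Hence they span a positive plane for all $\delta\in[0,1)$. Its orthogonal complement is invariant and negative definite. So the spectrum of $T$ is real.

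\medskip\noindent{\bf The case $N\ge6$, $\pi/(N-2)<\gamma<\pi/2$.}
Let $m$ be the least integer with $m\ge4$ and $m\gamma>\pi$. Then
\begin{equation}\label{signs}
 m\le N-2,\qquad [m-2]>0,\qquad [m]<0 .
\end{equation}
Having a non--real eigenvalue is an open condition on the couplings. So it suffices to find positive couplings with this property for a chain of $m+2$ sites. We will bring two states whose squares have opposite signs into resonance.

Write $\ket\pm=\om_{\pm1/2}$. Then $\sigma=q^{-1/2}\ket{+-}-q^{1/2}\ket{-+}$ and $e_n=(\sigma\sigma^T)_{n,n+1}$. Let $\HH_p^{(r)}$ be the span of the states of $p$ sites with $r$ minus signs. We use the following fact \cite[Ch.~II, Thm.~2.3]{Ka}. Let $\la$ be a semisimple eigenvalue of a matrix $T$, with the spectral projector $\Pi$. Then the eigenvalues of $T+\tau T'$ near $\la$ are $\la+\tau\mu+o(\tau)$, where $\mu$ runs, with multiplicities, over the eigenvalues of $\Pi T'\Pi$ on the image of $\Pi$.

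\medskip\noindent{\em Step 1: the first $m$ sites.}
Let $w_i\in\HH_m^{(1)}$, $1\le i\le m-1$, carry $\sigma$ on the sites $i,i+1$. Then $Ew_i=0$, $(w_i,w_j)=G_{ij}$ and $e_iw_j=G_{ij}w_i$. Here $G$ is tridiagonal, with $\delta$ on the diagonal and $-1$ next to it, and $\det G=[m]$. Put
\[
 \mathsf h=e_1+\epsilon\,(e_2+\dots+e_{m-1}),\qquad D=\mathrm{diag}(1,\epsilon,\dots,\epsilon),\qquad\epsilon>0 .
\]
On the span of the $w_i$, the matrix of $\mathsf h$ is $DG$, which is similar to the Jacobi matrix $D^{1/2}GD^{1/2}$. Its eigenvalues are therefore real, simple and non--zero, and its eigenvectors have non--zero last components. The remaining eigenvalue of $\mathsf h$ on $\HH_m^{(1)}$ is $0$.

The eigenvalues $\delta+2\cos(\pi j/m)$ of $G$ are positive for $j=1,2$. So the two largest eigenvalues of $DG$ satisfy $\la'>\la>0$. Let $\xi'=\sum x'_iw_i$ and $\xi=\sum x_iw_i$ be the corresponding eigenvectors, with real coefficients. We have $(\xi,\xi)=\la\,x^TD^{-1}x>0$, and similarly for $\xi'$. We normalize them so that $(\xi,\xi)=(\xi',\xi')=1$. Note also that $(\xi,\xi')=0$.

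For small $\epsilon$, the number $\la'$ is a simple eigenvalue of $\mathsf h$ on $\HH_m^{(2)}$ as well. Indeed, $F\xi'$ is an eigenvector, and it is non--zero because $EF\xi'=[m-2]\xi'$. Next, the relation $e_1e_2e_1=e_1$ gives $\la'=\delta+\epsilon/\delta+o(\epsilon)$. The eigenvalues near $\delta$ on $\HH_m^{(2)}$ are $\delta+\epsilon(1/\delta+\mu)+o(\epsilon)$, where $\mu$ runs over the eigenvalues of $e_3+\dots+e_{m-1}$ on $\HH_{m-2}^{(1)}$. Since $[m-2]\ne0$, the value $\mu=0$ occurs exactly once. We fix such a small $\epsilon$.

\medskip\noindent{\em Step 2: the resonance.}
Add two sites and put $\SH_0=\mathsf h+(\la'-\la)\delta^{-1}e_{m+1}$. With $\upsilon=\ket{++}$, we have
\[
 \HH_{m+2}^{(2)}=\bigl(\HH_m^{(2)}\ot\upsilon\bigr)\oplus\bigl(\HH_m^{(1)}\ot F\upsilon\bigr)\oplus\bigl(\HH_m^{(1)}\ot\sigma\bigr)\oplus\bigl(\HH_m^{(0)}\ot\ket{--}\bigr).
\]
By Step~1, $\la'$ is a simple eigenvalue of $\SH_0$ on each of the first three summands, and it does not occur on the last one. The following vectors lie in the three--dimensional eigenspace:
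\[
 X=\xi\ot\sigma,\qquad X'=[2]\,q^{m/2-1}F\xi'\ot\upsilon-[m-2]\,q^{-1}\xi'\ot F\upsilon,\qquad X''=F(\xi'\ot\upsilon).
\]
We have $EX=EX'=0$, and the three vectors are mutually orthogonal. The identity $[a+b]=q^a[b]+q^{-b}[a]$ and \rf{signs} give
\begin{equation}\label{norms}
 (X,X)=\delta>0,\qquad (X',X')=[2][m-2][m]<0,\qquad (X'',X'')=[m]\ne0 .
\end{equation}
So they form a basis of the eigenspace. Since $\SH_0$ is symmetric, its spectral projector is the orthogonal projector onto their span.

\medskip\noindent{\em Step 3: the matrix element.}
Let $\partial$ denote the contraction with $\sigma$ on the sites $m,m+1$. Then $(X',e_mX)=(\partial X',\partial X)$, and $\partial X=-\xi$ by \rf{zig}. Let $\Omega$ be the state of $m-1$ sites with all signs plus, and write $\xi'=\xi'_+\ot\ket++q^{-1/2}x'_{m-1}\,\Omega\ot\ket-$. The comultiplication gives
\begin{align*}
 \partial(F\xi'\ot\upsilon)&=-q^{m/2-1}\,\xi'_+\ot\ket+-q^{1/2}x'_{m-1}\,F\Omega\ot\ket+,\\
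 \partial(\xi'\ot F\upsilon)&=q^{-1}\,\xi'_+\ot\ket+-q^{1/2}x'_{m-1}\,\Omega\ot\ket- .
\end{align*}
Using $[m]+[m-2]=[2][m-1]$, we find
\[
 \partial X'=-[m]\,\xi'+[2]\,x'_{m-1}\,\zeta,\qquad
 \zeta=q^{-1/2}[m-1]\,\Omega\ot\ket--q^{(m-1)/2}F\Omega\ot\ket+ .
\]
Here $(\zeta,w_i)=0$ for $i\le m-2$, and $(\zeta,w_{m-1})=q^{-1}[m-1]+q^{m-1}=[m]$. Therefore
\[
 b\equiv(X',e_mX)=-[2][m]\,x_{m-1}x'_{m-1}
\]
is real and non--zero.

\medskip\noindent{\em Step 4: the perturbation.}
Consider $\SH_0+\tau(e_m+y\,e_{m+1})$ with real $y$. Its couplings are positive for small $\tau>0$. The vector $X''$ is orthogonal to $\ker E$, which contains $X$, $X'$ and their images under the $e_n$. So $X''$ decouples in the first order, and the block of the first order perturbation in the basis $X,X'$ is
\[
 \begin{pmatrix}\delta^{-1}+y\delta& b/(X,X)\\ b/(X',X')& z\end{pmatrix},\qquad z=\frac{(X',e_mX')}{(X',X')}\,.
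\]
Choose $y$ so that $\delta^{-1}+y\delta=\mathrm{Re}\,z$. If $z$ is not real, then the trace of the block is not real. If $z$ is real, the eigenvalues of the block are $z\pm b/\sqrt{(X,X)(X',X')}$, and they are not real by \rf{norms}. In either case, the Hamiltonian has a non--real eigenvalue for all small $\tau>0$.\qed

\end{document}
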